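\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\def\Rbb{\mathbb{R}}
\def\P{\mathcal{P}}
\def\V{\mathcal{V}}
\def\<{\langle}
\def\>{\rangle}

\title{Affine Equivariance of Local Composite Scores\\ and the H\"older Family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A method of estimation should give the same answer in every linear coordinate system.
Kanamori and Fujisawa showed that, among smooth composite scores built from two integrals,
an affine invariant divergence forces a H\"older score.
We determine the affine invariant divergences of all local composite scores on smooth
positive densities in dimension $d\geq2$.
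The integrand may depend on the outcome and on the whole germ of the forecast density,
hence on derivatives of any order. The outer function is arbitrary, and no continuity is assumed.
Equivariance of the estimator alone forces the integrand to be a power or the logarithm
of the density, up to a constant factor and an added function of the outcome.
Invariance of the divergence then forces a H\"older form, whose generating function may
depend on the affine shape of the forecast.
For integrands depending only on the density value, the corresponding results hold for $d=1$ too.
As an application, no strictly proper local score for $d\geq2$ is both affine equivariant and
free of the normalizing constant.
Examples show that neither locality nor the condition $d\geq2$ can be dropped.
\end{abstract}
keywords:
composite score; local score; H\"older score; affine equivariance; score matching.

\section{Introduction}

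A score measures how well a forecast density $q$ describes data drawn from a density $p$.
If it depends on $p$ through one expectation, that expectation can be replaced by a sample
mean, and minimization over a model gives an estimator. Proper scoring rules \cite{GR} are of this
kind, and so are the more general composite scores of Kanamori and Fujisawa \cite{KF}.
Since the units and axes of measurement are a matter of convention, one would like to know which of
these estimators commute with affine transformations of the data.

The basic result is in \cite{KF}. It concerns scores
\begin{align}\label{eq:two}
 S(p,q)=\psi\Big(\int pU(q),\ \int V(q)\Big),
\end{align}
where $\psi,U,V$ are twice continuously differentiable and satisfy nondegeneracy and boundary
conditions, and where propriety is required of unnormalized functions too.
If the divergence of such a score is affine invariant, then the score is equivalent to a H\"older score.
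This family contains the logarithmic score, the density power score \cite{BHHJ} and the
$\gamma$-score \cite{FE}. Kanamori \cite{K} obtained negative powers on compact domains.
Kobayashi \cite{Ko} found the affine invariant members of the functional density power class of
\cite{Ray}. All of these results prescribe a formula involving only the values of the densities.

A second line of work studies scores that involve derivatives of $q$ \cite{Hy,PDL,EG}.
Their attraction is that the normalizing constant of $q$ is not needed.
Score matching is known to depend on the coordinates \cite{FL}, but this leaves open whether another
local score, perhaps of higher order, does better.
Going beyond \eqref{eq:two} and treating local scores are both posed as problems in
\cite[Section~6]{KF}. The second is listed as open by Hino \cite{Hino}.

In this paper we replace \eqref{eq:two} by locality of the integrand and remove the regularity
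assumptions. Propriety is required only of probability densities.
For $d\geq2$ we identify the integrand, assuming equivariance of the estimator, which is weaker than
invariance of the divergence. We then identify the outer function, which may a priori be any
function of the expectation and of $q$.
The outcome is a necessary and sufficient condition for affine invariance.
We do not classify nonlocal scores, or scores with derivatives on the real line.
We show that the characterization is false in both cases.

Several ideas in the proofs are borrowed. Strict propriety is used as an absence of cycles, as in
the theory of revealed preference \cite{Hou}. A winding number argument is an elementary case of
the Borsuk--Ulam theorems for configuration spaces \cite{CL}. Local boundedness and Minty's device
come from monotone operator theory \cite{Ro,Mi}. The disappearance of derivatives under $SL(d)$
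invariance has an analogue for continuous valuations on Sobolev spaces \cite{Ma}.
Here no continuity is available, and we obtain it from an iteration that repeatedly divides the number
of derivatives in an a priori bound by $d$.

Section~\ref{sec:def} defines local composite scores, and Section~\ref{sec:holder} introduces the
extended H\"older scores. Section~\ref{sec:main} states the characterization and shows its limits.
Section~\ref{sec:app} treats unnormalized models and Bregman scores, and
Section~\ref{sec:concl} concludes. The theorems are proved in the appendices.

\section{Local Composite Scores and Associated Divergences}\label{sec:def}

We write $\<f\>$ for the Lebesgue integral of $f$ over $\Rbb^d$, and identify functions that agree
almost everywhere. Smooth means $C^\infty$.
For an invertible affine map $\tau(\omega)=\sigma\omega+\mu$, put $|\tau|=|\det\sigma|$ and
$f_\tau=|\tau|\,f\circ\tau$. The map is \emph{unimodular} if $\det\sigma=1$.
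Let $L_\gamma(z)=(z^\gamma-1)/\gamma$ for $\gamma\neq0$, and $L_0(z)=\log z$. Then
\begin{align}\label{eq:L}
 L_\gamma(yz)=L_\gamma(y)+y^\gamma L_\gamma(z).
\end{align}

\subsection{Definitions}

The following assumption is in force throughout.

\begin{assumption}[class of densities]\label{ass}
$\P$ is a convex set of probability densities on $\Rbb^d$, and some member of $\P$ is smooth and
positive on some ball. If $q\in\P$, then $\P$ contains every affine image $q_\tau$ and every
\emph{tilt} $qe^\theta/\<qe^\theta\>$ with $\theta\in C_c^\infty(\Rbb^d)$.
\end{assumption}

One example is the set of all densities in $L^{1+\gamma}$, $\gamma>0$.
Another is the set $\P_\nu$, $\nu>d$, of smooth densities lying between two positive multiples of
$(1+|\omega|)^{-\nu}$. A third is the convex hull of the affine images of the densities on the unit
cube that are bounded away from $0$ and $\infty$; these are the test densities of \cite{KF}.

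\begin{definition}[composite score \cite{KF}]
A composite score on $\P$ is a function
\begin{align*}
 S(p,q)=T\big(\<p\,S_0(\cdot,q)\>,\,q\big),\qquad p,q\in\P,
\end{align*}
such that $S(p,q)>S(p,p)$ whenever $p\neq q$. The outer function $T:\Rbb\times\P\to\Rbb$ is arbitrary,
and the kernel $S_0$ is such that all the products $pS_0(\cdot,q)$ are integrable.
The entropy is $H(p)=S(p,p)$, and the divergence is $D(p,q)=S(p,q)-H(p)$.
\end{definition}

\begin{definition}[local score]
The score is local if $S_0(\cdot,q)=S_0(\cdot,r)$ almost everywhere on each open set on which $q=r$.
\end{definition}

Every kernel that is a function of $\omega,q(\omega),\nabla q(\omega),\nabla^2q(\omega),\ldots$ is local.
No restriction is placed on $T$, so the scores \eqref{eq:two} are local.

\subsection{Optimum score estimator}

Given $p$ and a model $\mathcal M\subset\P$, the optimum score estimator minimizes $S(p,\cdot)$ over
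$\mathcal M$. We ask that the minimizers for the transformed density and the transformed model be the
transformed minimizers. As $\mathcal M$ may have two elements, this is the first condition below.

\begin{definition}[equivariance; affine invariance]
The score is affine equivariant if, for all $p,q,r\in\P$ and all $\tau$,
\begin{align*}
 S(p,q)\leq S(p,r)\iff S(p_\tau,q_\tau)\leq S(p_\tau,r_\tau).
\end{align*}
Following \cite{KF}, the divergence is affine invariant if there are numbers $\rho(\tau)>0$ with
$D(p_\tau,q_\tau)=\rho(\tau)D(p,q)$ for all $p,q\in\P$.
\end{definition}

Affine invariance of $D$ clearly implies affine equivariance of $S$.

\section{Extended H\"older scores}\label{sec:holder}

Call $\gamma>-1$ \emph{admissible} if $pL_\gamma(q)$ is integrable for all $p,q\in\P$ and,
when $\gamma\leq0$, all members of $\P$ are positive almost everywhere.
For $\P_\nu$ this means $\nu(1+\gamma)>d$. For an admissible $\gamma$, define
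\begin{align*}
 M(p,q)=\begin{cases}\<pq^\gamma\>^{1/\gamma},&\gamma\neq0,\\ \exp\<p\log q\>,&\gamma=0,\end{cases}
 \qquad N(q)=M(q,q),\qquad z(p,q)=\frac{M(p,q)}{N(q)}.
\end{align*}
Thus $-\log N$ is the R\'enyi entropy of order $1+\gamma$. We have $M(p_\tau,q_\tau)=|\tau|M(p,q)$,
so $z(p,q)$ is unchanged by affine maps.

\begin{definition}[extended H\"older score]\label{def:holder}
Let $\gamma$ be admissible and $s\in\Rbb$. For each $q\in\P$, let $\phi_q$ be a real function on
$\{z(p,q):p\in\P\}$. Suppose that $\phi_{q_\tau}=\phi_q$ for all $\tau$, and that
\begin{align}\label{eq:phi}
 \phi_q(1)=0,\qquad \phi_q(z(p,q))>-L_s\big(N(p)/N(q)\big)\quad\text{for }p\neq q.
\end{align}
The extended H\"older score is
\begin{align}\label{eq:holder}
 S(p,q)=N(q)^s\,\phi_q(z(p,q))-L_s(N(q)).
\end{align}
\end{definition}

By \eqref{eq:L}, its divergence is
\begin{align}\label{eq:holderD}
 D(p,q)=N(q)^s\Big\{\phi_q(z(p,q))+L_s\big(N(p)/N(q)\big)\Big\}.
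\end{align}
Hence \eqref{eq:holder} is a local composite score with kernel $L_\gamma(q(\omega))$, and $D$ is affine
invariant with $\rho(\tau)=|\tau|^s$.
When the generating function is the same for all forecasts, condition \eqref{eq:phi} is explicit.

\begin{theorem}\label{thm:phi}
Suppose that all $\phi_q$ are restrictions of one function $\phi$. Then \eqref{eq:phi} holds if and only if
$\phi(1)=0$ and $\phi(z)\geq-L_s(z^{1+\gamma})$ at every attained value $z=z(p,q)$.
All $z>0$ are attained. If $z=0$ is attained, the condition there means $s>0$ and $\phi(0)\geq1/s$.
\end{theorem}

The proof is in Appendix~\ref{app:phi}.
For $\gamma>0$, $s>0$ and a common $\phi$, apply the increasing map
$x\mapsto\mathrm{sign}(x)|x|^{\gamma/s}$ to $sS-1=N(q)^s(s\phi-1)$. The result is
\begin{align*}
 \tilde\phi\bigg(\frac{\<pq^\gamma\>}{\<q^{1+\gamma}\>}\bigg)\<q^{1+\gamma}\>,
 \qquad\tilde\phi(1)=-1,\quad\tilde\phi(y)\geq-y^{1+\gamma},
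\end{align*}
which is the H\"older score of \cite{KF}. Negative $\gamma$ corresponds to the scores of \cite{K}.
The choice $\gamma=s=0$, $\phi=-\log$ gives the Kullback--Leibler (KL) divergence.
Dependence on $q$ does occur: one may add $c(q)(z-1)^2$ to $\phi$, where $c(q)\geq0$ is any
affine invariant of $q$.

\section{Affine invariance of local composite scores}\label{sec:main}

We first determine the kernel.

\begin{theorem}\label{thm:kernel}
Let $S$ be an affine equivariant composite score on $\P$.
\begin{enumerate}
\item Suppose that $d\geq2$ and that $S$ is local. Then there are $\gamma\in\Rbb$, $a\neq0$ and a locally
integrable function $\kappa$ such that, for every $q\in\P$,
\begin{align*}
 S_0(\omega,q)=aL_\gamma(q(\omega))+\kappa(\omega)
\end{align*}
almost everywhere on each open set where $q$ is smooth and positive.
\item Suppose that $d\geq1$ and $S_0(\omega,q)=U_0(q(\omega))$ for some function $U_0$.
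Then $U_0=aL_\gamma+c$ on $(0,\infty)$ for some $\gamma,c\in\Rbb$ and $a\neq0$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:kernel}. The constants $a$ and $c$ can be absorbed into $T$.
The next theorem determines $T$.

\begin{theorem}\label{thm:outer}
Let $d\geq1$, let $\gamma$ be admissible, and let $S$ be a composite score with kernel
$L_\gamma(q(\omega))$. Its divergence is affine invariant if and only if $S=a+bS^*$ for some
$a\in\Rbb$, $b>0$ and an extended H\"older score $S^*$ with this $\gamma$.
\end{theorem}

After the function $\kappa$ is dealt with, the two theorems give the full characterization.

\begin{theorem}\label{thm:all}
Let $d\geq2$, and let all members of $\P$ be smooth and positive on $\Rbb^d$.
The divergence of a local composite score on $\P$ is affine invariant if and only if it is a positive
multiple of an extended H\"older divergence \eqref{eq:holderD} or of the KL divergence.
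\end{theorem}

The KL divergence is listed separately only because it can be finite on a class with infinite
Shannon entropies. Theorems~\ref{thm:outer} and~\ref{thm:all} are proved in Appendix~\ref{app:outer}.

\begin{remark}
For the scores \eqref{eq:two}, part 2 of Theorem~\ref{thm:kernel} gives $U$ on $(0,\infty)$ with no regularity of
$\psi$, $U$ or $V$. In the power case $U(z)=z^\gamma+c$, $V(z)=z^{1+\gamma}$ of \cite[Theorem~4]{KF}, the outer
function depends on $q$ only through $N(q)$. Since $\phi_{q_\tau}=\phi_q$, the functions $\phi_q$ of
Theorem~\ref{thm:outer} then have a common extension. Theorem~\ref{thm:phi} returns the H\"older scores,
again with no regularity of $\psi$.
\end{remark}

The remaining hypotheses are needed. Let $q$ be constant on a ball, and let $v$ be a perturbation
supported in that ball. For every divergence in Theorem~\ref{thm:all}, $D(q+v,q)$ depends on $v$ only
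through the distribution of its values. Both examples below violate this.

\begin{example}[the real line]\label{ex:line}
Let $\P$ consist of the smooth positive densities on $\Rbb$ with $q'/q$ and $q''/q$ bounded.
The kernel $2q''/q-(q'/q)^2$ of Hyv\"arinen \cite{Hy}, with $T(c,q)=c$, is local and gives
$D(p,q)=\<p\,(p'/p-q'/q)^2\>$. This is affine invariant with $\rho(\tau)=\sigma^2$.
Replacing $v$ by two disjoint copies of half the width multiplies $D(q+v,q)$ by four.
\end{example}

\begin{example}[nonlocal scores]\label{ex:nonlocal}
Let $d\geq1$ and $\P\subset L^2$, and let $\hat p$ be the characteristic function of $p$.
Take any convex $J\in C^1[0,1]$ with $J(0)=0$ and $J'>0$. The functional $G(p)=\int J(|\hat p|^2)$ is
strictly convex. By Parseval's identity, its derivative
$v\mapsto2\,\mathrm{Re}\int J'(|\hat q|^2)\,\overline{\hat q}\,\hat v$ at $q$ is integration against an $L^2$ function.
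So $G$ is the potential of a strictly proper score.
Since $G(p_\tau)=|\tau|G(p)$, its Bregman divergence is affine invariant.

For $J(t)=t+t^2$, $D(q+tv,q)$ is a polynomial in $t$ with leading coefficient $(2\pi)^d\|v*v\|_2^2$.
Let $v$ be the sum of three translates of a narrow mean-zero bump, placed first at $0,e,2e$ and then at $0,e,3e$
for a short vector $e$. The two leading coefficients are in the ratio $19:15$.
\end{example}

\section{Applications}\label{sec:app}

\subsection{Estimation without the normalizing constant}

A local kernel is \emph{homogeneous} if $S_0(\cdot,q)=S_0(\cdot,r)$ on each open set where $r/q$ is
constant. This is the property that lets score matching ignore the normalizing constant \cite{PDL}.

\begin{corollary}\label{cor:log}
Let $d\geq2$. No composite score with a homogeneous local kernel is affine equivariant.
If a strictly proper local scoring rule $S(p,q)=\<pS_0(\cdot,q)\>$ is affine equivariant, then
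$S_0(\omega,q)=-b\log q(\omega)+\kappa(\omega)$ with $b>0$, wherever $q$ is smooth and positive.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{thm:kernel}, because $L_\gamma$ is injective.
For the second, take $q\in\P$ smooth, positive and nonconstant on a ball. Let $v$ be smooth and
supported in the ball, with $\<v\>=0$. The function
\[
 S(q,q+tv)-S(q,q)=a\<q\{L_\gamma(q+tv)-L_\gamma(q)\}\>
\]
is minimal at $t=0$, so $\<q^\gamma v\>=0$ for all such $v$. Hence $\gamma=0$, and Jensen's inequality gives $a<0$.
\end{proof}

Bernardo's characterization of the logarithmic score \cite{Be} assumes that the kernel involves no
derivatives. For $d\geq2$, equivariance can thus replace that assumption.
The corollary concerns equivariance for all models, and scores with a single expectation.
The covariance-weighted Fisher divergence of \cite{Cai} is affine invariant, but it uses several
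expectations under the data distribution.

\subsection{Bregman scores}

For regression one needs a score that is affine in $p$, so that it can be averaged over the covariates
\cite[Section~5.1]{KF}. In this case only two parameters remain.

\begin{corollary}\label{cor:bregman}
In the setting of Theorem~\ref{thm:all}, suppose that $T(c,q)$ is affine in $c$.
Then $D$ is affine invariant if and only if it is a positive multiple of the KL divergence or of
\eqref{eq:holderD} with
\begin{align*}
 \phi_q=-(1+\gamma)L_\gamma,\qquad s\geq\gamma/(1+\gamma).
\end{align*}
\end{corollary}

\begin{proof}
Let $D$ be affine invariant. If $\kappa$ is not constant, Appendix~\ref{app:all} shows that $D$ is a multiple of
the KL divergence or has the stated form with $s=\gamma$.
If $\kappa$ is constant, Theorem~\ref{thm:outer} applies. The function
$L_\gamma(z(p,q))=N(q)^{-\gamma}\<(p-q)L_\gamma(q)\>$ is affine in $p$, so $\phi_q=c_qL_\gamma$.
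Choose $v\in C_c^\infty$ with $\<v\>=0\neq\<vL_\gamma(q)\>$. Stationarity of $D(q+tv,q)$ at $t=0$ gives $c_q=-(1+\gamma)$.
By Theorem~\ref{thm:phi}, this choice is allowed exactly when $L_\gamma\leq L_{s(1+\gamma)}$ on $(0,\infty)$,
that is, when $\gamma\leq s(1+\gamma)$. The converse was noted after Definition~\ref{def:holder}.
\end{proof}

These are the Bregman divergences of the potentials $L_s(N)$. For $\gamma>0$ they are the ones in
\cite[Theorem~2]{KF}. The density power score has $s=\gamma$, and the pseudospherical score has
$s=\gamma/(1+\gamma)$.

\section{Conclusion}\label{sec:concl}

In dimension at least two, locality and affine equivariance leave only the power and logarithmic
kernels. On smooth positive densities, invariance of the divergence leaves only the extended H\"older
and KL divergences. The two-integral form, differentiability and propriety off the probability
densities are not needed for this. In particular, higher derivatives cannot repair the coordinate
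dependence of score matching.

The problem in \cite{KF} of listing all affine invariant composite scores is therefore solved for local
scores with $d\geq2$. Example~\ref{ex:nonlocal} shows that without locality the kernel itself can
contain an arbitrary function. A useful description of those scores, and of the scores with derivatives
on the line, remains open.

\appendix

\section{Extended H\"older scores}\label{app:phi}

Here $\gamma$ is admissible. The following lemma is also used in Appendix~\ref{app:outer}.

\begin{lemma}\label{lem:conc}
Every $q\in\P$ has tilts $q^+$ with $\<L_\gamma(q)(q^+-q)\>\geq0$ and $N(q^+)$ arbitrarily large.
\end{lemma}

\begin{proof}
Let $\{\theta_j\}$ be a smooth partition of unity whose compact supports have volume at most $\epsilon$.
The numbers $\<q\theta_j\{L_\gamma(q)-\<qL_\gamma(q)\>\}\>$ sum to zero. So one of them, with $q\theta_j\neq0$,
is nonnegative. The tilt $q^+\propto q(\theta_j+1/n)$ then satisfies the inequality.
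By dominated convergence, $N(q^+)\to N(q\theta_j/\<q\theta_j\>)$ as $n\to\infty$.
This limit is at least $1/\epsilon$ by Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phi}]
For $p\neq q$ we have $N(p)/N(q)>z(p,q)^{1+\gamma}$. This is H\"older's inequality for $\gamma>0$, its
reverse for $\gamma<0$, and Gibbs' inequality for $\gamma=0$. Sufficiency follows.

For necessity at $z>0$, it is enough to find pairs with $z(p,q)=z$ and $N(p)/N(q)\to z^{1+\gamma}$.
Fix $r\in\P$ and affine images $r_n$ of $r$, and put
\[
 p=\alpha r+(1-\alpha)r_n,\qquad q=\beta r+(1-\beta)r_n.
\]
If $\gamma\neq0$, choose $r_n$ with $\<r_n^{1+\gamma}\>\to0$. We have $pq^\gamma=F(r,r_n)$, where $F$ is
continuous and homogeneous of degree $1+\gamma$. Hence
$|F(x,y)-F(x,0)|\leq\epsilon x^{1+\gamma}+C_\epsilon y^{1+\gamma}$ for every $\epsilon>0$, and
$\<pq^\gamma\>\to\alpha\beta^\gamma\<r^{1+\gamma}\>$. The same applies to $\<p^{1+\gamma}\>$ and $\<q^{1+\gamma}\>$.
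Locally uniformly in $\alpha,\beta\in(0,1)$, we get
\[
 z(p,q)\to(\alpha/\beta)^{1/\gamma},\qquad N(p)/N(q)\to(\alpha/\beta)^{(1+\gamma)/\gamma}.
\]
If $\gamma=0$, choose $N(r_n)=e^nN(r)$, $\alpha=1-a/n$ and $\beta=1-b/n$, with $a,b>0$.
The entropy of a mixture differs from the average entropy by at most the entropy of the weights, so
$\log(N(p)/N(q))\to a-b$. By the log-sum inequality,
$\log(N(p)/N(q))-\log z(p,q)=\<p\log(p/q)\>\to0$. Both limits are locally uniform in $a,b$.
In either case, the intermediate value theorem in $\alpha$ gives $z(p,q)=z$ exactly for large $n$.

If $z(p,q)=0$, then $z(p,q^+)=0$ for every tilt $q^+$ of $q$.
Lemma~\ref{lem:conc} gives $\phi(0)\geq-L_s(0+)$, which is the stated condition.
\end{proof}

\section{The kernel of an equivariant score}\label{app:kernel}

We prove Theorem~\ref{thm:kernel}. The score is local and affine equivariant throughout this appendix.

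\subsection{Preliminaries}

Write $q\to p$ if $p\neq q$ and $\<S_0(\cdot,q)(p-q)\>=0$. For every composite score,
\begin{align}\label{eq:step}
 q\to p\quad\Longrightarrow\quad H(p)<S(p,q)=S(q,q)=H(q).
\end{align}
In particular, the relation $\to$ has no cycles.

\begin{lemma}\label{lem:real}
Let $K$ be compact, and let $f$ be smooth and positive on $\Rbb^d$ with $\int_Kf<1$.
There is $q\in\P$ with $q=f$ on $K$. Moreover, $q+v\in\P$ whenever $v\in C_c^\infty(K^\circ)$, $\<v\>=0$ and $f+v>0$.
\end{lemma}

\begin{proof}
By affine closure, some $r\in\P$ is smooth and positive on an open ball $B\supset K$.
Choose $\eta\in C_c^\infty(B)$ with $0\leq\eta\leq1$, $\eta=1$ on $K$ and $\<\eta f\><1$.
For a suitable $c>0$, $q=\eta f+c(1-\eta)r$ is a density. It is a tilt of $r$, and $q+v$ is a tilt of $q$.
\end{proof}

Let $f$ be smooth and positive on $\Rbb^d$. By Lemma~\ref{lem:real} and locality, there is a unique
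$u(f)\in L^1_{\rm loc}$ that equals $S_0(\cdot,q)$ on every open set where $f$ agrees with some $q\in\P$.
The operator $u$ is local too.

It is not independent of $f$. Otherwise, choose a small $v\neq0$ supported in a small ball with
$\<v\>=\<u(1)v\>=0$. Lemma~\ref{lem:real} then gives a cycle $q\to q+v\to q$.

\begin{lemma}\label{lem:fe}
Let $\chi:(0,\infty)\to(0,\infty)$ be multiplicative, and let $F(yz)=F(y)+\chi(y)F(z)$ for $y,z>0$.
Suppose either that $F$ is measurable and not identically zero, or that $F$ and $\chi$ are bounded near $1$.
Then $\chi(y)=y^\gamma$ and $F=aL_\gamma$ for some $\gamma,a\in\Rbb$.
\end{lemma}

\begin{proof}
By symmetry, $F(y)(\chi(z)-1)=F(z)(\chi(y)-1)$. So either $F=c(\chi-1)$, or $\chi=1$ and $F(yz)=F(y)+F(z)$.
An additive function on $\Rbb$ is linear if it is measurable or bounded above on an interval \cite{Ac}.
Apply this to $\log\chi(e^t)$ and, in the second case, to $F(e^t)$.
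\end{proof}

\subsection{The transformation law}

\begin{lemma}\label{lem:law}
Put $\kappa=u(1)$ and $w(f)=u(f)-\kappa$. For each constant $z>0$, the function $w(z)$ is a constant $U(z)$.
There is a multiplicative function $\chi>0$ such that
\begin{align}\label{eq:law}
 w(f_\tau)=U(\lambda)+\chi(\lambda)\,w(f)\circ\tau\qquad\text{whenever }\lambda=\det\sigma>0.
\end{align}
In particular, $U(\lambda z)=U(\lambda)+\chi(\lambda)U(z)$.
\end{lemma}

\begin{proof}
Fix $\tau$. The function $\tilde S(p,q)=S(p_\tau,q_\tau)$ is a local composite score, with operator
$\tilde u(f)=u(f_\tau)\circ\tau^{-1}$. Under each $p$, it ranks forecasts as $S$ does.
For smooth positive $f,g$, put
\[
 W(f,g)=\big(1,\,u(f),\,u(g),\,\tilde u(f),\,\tilde u(g)\big).
\]
We claim that some nonzero vector in $\Rbb^5$ is orthogonal to every $W(f,g)$ almost everywhere.

Suppose not. We can then choose successively pairs $(f_i,g_i)$ and distinct Lebesgue points $\omega_i$
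of $W(f_i,g_i)$, $i=1,\ldots,5$, at which the five values are linearly independent.
Using cutoffs in small disjoint balls, construct smooth positive $f,g$ with $(f,g)=(f_i,g_i)$ near $\omega_i$.
Use a sixth ball to balance the masses. If $K$ is the union of the six closed balls, we can arrange that
$g-f\in C_c^\infty(K^\circ)$ and $\int_Kf=\int_Kg<1$.
Lemma~\ref{lem:real} gives $q$ and $r=q+g-f$ in $\P$, equal to $f$ and $g$ on $K$.

By locality, the components of $W(f,g)$ are linearly independent on $K^\circ$. Hence $q\neq r$, and
$v\mapsto\<W(f,g)v\>$ maps $C_c^\infty(K^\circ)$ onto $\Rbb^5$. We may therefore write $r-q=v+\tilde v$ in
$C_c^\infty(K^\circ)$, where $v$ is orthogonal to $1,u(f),u(g)$, and $\tilde v$ is orthogonal to $1,\tilde u(f),\tilde u(g)$.
Move $p$ from $q$ to $r$ by alternate steps $v/n$ and $\tilde v/n$. For large $n$, all the intermediate points lie in $\P$.
A step of the first kind preserves $S(p,q)$ and $S(p,r)$. A step of the second kind preserves
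$\tilde S(p,q)$ and $\tilde S(p,r)$. So the ranking of $q$ and $r$ is the same at $p=q$ as at $p=r$.
This contradicts strict propriety and proves the claim.

Fix one of $f,g$ in the resulting relation. We obtain $(c,\tilde c)\neq(0,0)$ such that
$cu(f)+\tilde c\tilde u(f)$ is independent of $f$. Neither $u$ nor $\tilde u$ is independent of $f$, so
$c\tilde c\neq0$. Thus there is a unique $\chi(\tau)\neq0$ such that
\begin{align}\label{eq:diff}
 u(f_\tau)-u(g_\tau)=\chi(\tau)\{u(f)-u(g)\}\circ\tau\qquad\text{for all }f,g.
\end{align}
By uniqueness, $\chi$ is a homomorphism. The unimodular maps form the commutator subgroup of the affine
group, so $\chi$ depends only on $\det\sigma$. It is positive on positive numbers, since these are squares.
Taking $f=z$, $g=1$ and translations in \eqref{eq:diff} shows that $w(z)$ is constant.
Taking $g=1$ gives \eqref{eq:law}.
\end{proof}

\begin{proof}[Proof of part 2 of Theorem~\ref{thm:kernel}]
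Here $U=U_0-U_0(1)$. The function $U_0\circ f$ is measurable for $f(\omega)=\exp(\omega\cdot e)$, $e\neq0$,
so $U$ is measurable. It is not zero, because $u$ depends on $f$. Apply Lemma~\ref{lem:fe}.
\end{proof}

\subsection{Monotonicity}

From now on $d\geq2$. For $v\in C_c^\infty$ with $|v|\leq1/2$, put
\[
 A(v)=w(1+v),\qquad E(v)=\<A(v)v\>.
\]
The function $A(v)$ is integrable and vanishes off the support of $v$.
By \eqref{eq:law}, $A(v\circ\tau)=A(v)\circ\tau$ for unimodular $\tau$, and so $E(v\circ\tau)=E(v)$.
By locality, $A$ and $E$ are additive over functions with disjoint supports.
Let $B_R$ be the open ball of radius $R$ about the origin.

\begin{lemma}\label{lem:mono}
After changing the sign of $S_0$ if necessary, there is a closed cube $Q\subset B_1$, centred at the origin,
with the following property. Let $\V$ be the set of smooth $v$ supported in $Q$ with $|v|\leq1/2$.
Then $E(v)>0$ for nonzero $v\in\V$, and for all $v,v'\in\V$,
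\begin{align}
 &\<\{A(v)-A(v')\}(v-v')\>\geq0,\label{eq:mono}\\
 &\<A(v)v'\>\leq E(v)+E(v').\label{eq:young}
\end{align}
\end{lemma}

\begin{proof}
With indices modulo $3$, define
\[
 \Gamma(v_0,v_1,v_2)=\sum_i\<A(v_i)(v_i-v_{i+1})\>.
\]
We first find $R>0$ such that $\Gamma\neq0$ for all triples supported in $B_R$ whose members are not all equal.

Identify a plane through the origin with $\mathbb C$, and let $\zeta=e^{2\pi\sqrt{-1}/3}$.
Choose $R_1<1$ so that $B_{2R_1}$ has volume less than $1/2$.
Choose a path $(y_0(t),y_1(t),y_2(t))$, $0\leq t\leq1$, of triples of distinct points of $\mathbb C\cap B_{R_1}$,
from $y_j(0)=\epsilon\zeta^j$ to $y_j(1)=\epsilon\zeta^{-j}$.
Let $R<R_1$ be less than half of every distance $|y_j(t)-y_l(t)|$, $j\neq l$.

Given a triple supported in $B_R$, put
\[
 x_j=e^{\sqrt{-1}\theta}y_j(t),\qquad V_i=\sum_jv_{i+j}(\cdot-x_j),\qquad c_i=\<\kappa V_i\>.
\]
We claim that $c_0=c_1=c_2$ for some $(\theta,t)$. This is equivalent to the vanishing of
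\[
 Z=\sum_i\zeta^ic_i=\sum_j\zeta^{-j}F(x_j),\qquad F(x)=\sum_l\zeta^l\<\kappa\,v_l(\cdot-x)\>.
\]
The function $F$ is continuous. Increasing $\theta$ by $2\pi/3$ multiplies $Z$ by $\zeta$ when $t=0$, and by
$\zeta^{-1}$ when $t=1$. If $Z$ had no zero, its winding number in $\theta$ would be independent of $t$,
and congruent to both $1$ and $-1$ modulo $3$. This proves the claim.

Fix such $(\theta,t)$. The $V_i$ have equal integrals. By Lemma~\ref{lem:real}, there are $q_i\in\P$ that equal
$1+V_i$ on $B_{2R_1}$ and coincide elsewhere. They satisfy
\[
 \<S_0(\cdot,q_i)(q_i-q_{i+1})\>=\Gamma(v_0,v_1,v_2)+c_i-c_{i+1}=\Gamma(v_0,v_1,v_2).
\]
If $\Gamma=0$ and the $v_i$ are not all equal, then $q_0\to q_1\to q_2\to q_0$, contrary to \eqref{eq:step}.

Next let $\mathcal G$ be the set of values of $\Gamma$ on triples supported in $B_{R/3}$.
Two such triples can be translated into disjoint balls inside $B_R$ and added, and their values of $\Gamma$ add.
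Hence $\mathcal G$ contains no pair $c,-c$ with $c\neq0$.

Choose $Q\subset B_{R/9}$. Let $v^t$ be the translate of $v$ by $te$, where $|e|=2R/9$ and $|t|\leq1$.
Since $A(v)$ is integrable and $A$ commutes with translations, $\Gamma$ is continuous under
translations of its arguments. For nonzero $v\in\V$ we have $E(v)=\Gamma(v,0,0)\neq0$, and
$\Gamma(v,v^t,v^t)$ passes from $0$ to $2E(v)$ as $t$ goes from $0$ to $1$.
So $\mathcal G$ contains the interval between these numbers. It follows that all the $E(v)$ have the same
sign, which we take to be positive. Then $\mathcal G$ contains all small positive numbers.

Suppose that $\Gamma(v_0,v_1,v_2)<0$ for a triple in $\V$. The function $\Gamma(v_0,v_1^t,v_2^{-t})$ equals
$\sum_iE(v_i)>0$ at $t=1$. So $\mathcal G$ also contains all small negative numbers, a contradiction.
Thus $\Gamma\geq0$ on $\V^3$. The triples $(v,v',v')$ and $(v,v',0)$ give \eqref{eq:mono} and \eqref{eq:young}.
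\end{proof}

\subsection{An a priori bound and its improvement}

Let $X$ be the Fr\'echet space of smooth functions supported in $Q$, and put
\[
 \|\varphi\|=\max\bigg\{\|\varphi\|_\infty,\ \sup_{v\in\V}\frac{|\<A(v)\varphi\>|}{1+E(v)}\bigg\},\qquad\varphi\in X.
\]
By \eqref{eq:young}, and by taking $v=\varphi$, respectively,
\begin{align}
 \varphi\in\V\ &\Longrightarrow\ \|\varphi\|\leq1+E(\varphi)+E(-\varphi),\label{eq:N1}\\
 \|\varphi\|\leq1/2\ &\Longrightarrow\ \varphi\in\V\text{ and }E(\varphi)\leq1.\label{eq:N2}
\end{align}
So $\|\cdot\|$ is a finite norm on $X$. By the Banach--Steinhaus theorem, there are $k_0\geq1$ and $C$ with
\begin{align}\label{eq:BS}
 \|\varphi\|\leq C\|\varphi\|_{C^{k_0}}.
\end{align}
Fix $\eta\in X$ with $0\leq\eta\leq1$ and $\eta=1$ on $Q/2$.

\begin{lemma}\label{lem:U}
There are $\gamma,a\in\Rbb$ with $\chi(\lambda)=\lambda^\gamma$ and $U=aL_\gamma$.
\end{lemma}

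\begin{proof}
By \eqref{eq:N2}, $|\<A(v)\varphi\>|\leq2\|\varphi\|$ whenever $\|v\|\leq1/2$.
Take $v=(\lambda-1)\eta$, and $\varphi$ supported in $Q/4$ with $\<\varphi\>=1$. This shows that $U$ is bounded near $1$.

Now let $\varphi\neq0$ be supported in $Q/4$ with $\|\varphi\|\leq1/4$. Put $\tau(\omega)=\lambda^{1/d}\omega$ and
$v=(\lambda-1)\eta+\varphi_\tau$. As $\lambda\to1$, both $v$ and $\varphi_\tau$ tend to $\varphi$ in $X$.
On $Q/2$ we have $1+v=(1+\varphi)_\tau$, so \eqref{eq:law} gives
$\<A(v)\varphi_\tau\>=U(\lambda)\<\varphi\>+\chi(\lambda)E(\varphi)$.
Since $E(\varphi)>0$, $\chi$ is bounded near $1$ too. Apply Lemma~\ref{lem:fe}.
\end{proof}

An \emph{$h$-bump} is a smooth function with compact support in an open ball of radius $h$. Put
\[
 |\varphi|_{k,h}=\max_{|\alpha|\leq k}h^{|\alpha|}\|\partial^\alpha\varphi\|_\infty.
\]
The next lemma is the main estimate.

\begin{lemma}\label{lem:boot}
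The following statement holds for every $\beta>0$.
\begin{description}
\item[$(\mathrm B_\beta)$] There are $k$ and $c\in(0,1/2)$ such that $E(\varphi)\leq h^d/c$ for every $h\leq c$ and every
$h$-bump $\varphi$ with $|\varphi|_{k,h}\leq ch^\beta$.
\end{description}
\end{lemma}

\begin{proof}
Consider also the following statement about plane waves.
\begin{description}
\item[$(\mathrm W_\beta)$] There is $C$ such that $\|\eta(\omega)\cos(\xi\cdot\omega+t)\|\leq C(1+|\xi|)^\beta$ for all
$\xi\in\Rbb^d$ and $t\in\Rbb$.
\end{description}
By \eqref{eq:BS}, $(\mathrm W_{k_0})$ holds. We prove
$(\mathrm W_\beta)\Rightarrow(\mathrm B_\beta)\Rightarrow(\mathrm W_{\beta/d})$. Since $d\geq2$, iteration gives the lemma.

Assume $(\mathrm W_\beta)$, and take $k>\beta+d$. For an $h$-bump $\varphi$ with $h\leq1$, expand
\[
 \Phi(\omega)=\sum_{n\in\mathbb Z^d}\varphi(\omega-2hn)=\sum_{n\in\mathbb Z^d}a_n\cos(\pi n\cdot\omega/h+t_n).
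\]
We have $|a_n|\leq C(1+|n|)^{-k}|\varphi|_{k,h}$, and the series converges with all derivatives.
By \eqref{eq:BS} and $(\mathrm W_\beta)$, $\|\eta\Phi\|\leq Ch^{-\beta}|\varphi|_{k,h}$.
If $|\varphi|_{k,h}\leq ch^\beta$ with $c$ small, then \eqref{eq:N2} gives $E(\eta\Phi)\leq1$.
The functions $\eta\,\varphi(\cdot-2hn)$ lie in $\V$ and have disjoint supports, so their values of $E$ are
nonnegative and sum to $E(\eta\Phi)$. For small $h$, at least a constant times $h^{-d}$ of them are
translates of $\varphi$. This proves $(\mathrm B_\beta)$.

Assume $(\mathrm B_\beta)$. By \eqref{eq:BS} we need only treat large $|\xi|$.
Use rotated coordinates $\omega=(\omega_1,\omega')$ in which $\xi\cdot\omega=|\xi|\omega_1$.
Choose $\theta\in C_c^\infty(-1,1)$ with $\theta\geq0$ and $\sum_{n\in\mathbb Z}\theta(\cdot-n)=1$, and split the wave into the slabs
\[
 \varphi_n(\omega)=\eta(\omega)\,\theta(|\xi|\omega_1-n)\cos(|\xi|\omega_1+t).
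\]
Only $O(|\xi|)$ of these are nonzero. Put $\ell=|\xi|^{-1/d}$. The map
\[
 \tau_n(y)=\Big(\frac{n+y_1/\ell}{|\xi|},\ \frac{y'}{\ell}\Big)
\]
is unimodular, and $\varphi_n\circ\tau_n(y)=\psi_n(y/\ell)$, where
\[
 \psi_n(x)=\eta\big((n+x_1)/|\xi|,\,x'\big)\,\theta(x_1)\cos(n+x_1+t).
\]
The functions $\psi_n$ are supported in $B_2$, and their $C^k$ norms are bounded uniformly in $n,\xi,t$.
So $\varphi_n\circ\tau_n$ is an $h$-bump with $h=2\ell$ and $|\varphi_n\circ\tau_n|_{k,h}\leq C$.
With $\epsilon=c'h^\beta$ and a small constant $c'$, statement $(\mathrm B_\beta)$ and unimodular invariance give
$E(\pm\epsilon\varphi_n)\leq C/|\xi|$.
Slabs whose indices have the same parity have disjoint supports. Hence
$E(\pm\epsilon\sum_{n\,\mathrm{even}}\varphi_n)\leq C$, and likewise for odd $n$.
By \eqref{eq:N1}, $\|\sum_n\varphi_n\|\leq C/\epsilon\leq C'|\xi|^{\beta/d}$. This is $(\mathrm W_{\beta/d})$.
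\end{proof}

\subsection{Identification of the kernel}

\begin{proof}[Proof of part 1 of Theorem~\ref{thm:kernel}]
Take $k,c$ from $(\mathrm B_{1/4})$. Let $h$ be small, and let $\varphi,\psi$ be $h$-bumps in the same ball, with
$|\varphi|_{k,h}\leq ch^{1/4}$. Translate them into $Q$, and apply \eqref{eq:young} to $\varphi$ and
$\pm ch^{1/4}\psi/|\psi|_{k,h}$. This gives
\begin{align}\label{eq:key}
 |\<A(\varphi)\psi\>|\leq Ch^{d-1/4}|\psi|_{k,h}.
\end{align}

Let $v,b\in C_c^\infty(Q^\circ)$ have sup norms less than $1/2$. We approximate $b$ by a staircase.
On each cell of the cubic grid of side $h^{1/2}$, replace $b$ by its value at the centre. Then convolve with a
standard mollifier of radius $h$, and call the result $b_h$. For small $h$ we have $b_h\in\V$, and $b_h\to b$ uniformly. Moreover,
\begin{align}\label{eq:stair}
 h^{|\alpha|}\|\partial^\alpha b_h\|_\infty\leq C_\alpha h^{1/2}\qquad(|\alpha|\geq1),
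\end{align}
and $b_h$ is locally constant outside the $h$-neighbourhood of the grid hyperplanes. We claim that
\begin{align}\label{eq:claim}
 \<\{A(b_h)-U(1+b_h)\}(b_h-v)\>\to0\qquad(h\to0).
\end{align}

Take a partition of unity $\{\theta_j\}$ by $h$-bumps, whose centres $x_j$ form a lattice of mesh comparable to $h$,
with $|\theta_j|_{k,h}\leq C$. Put $\psi_j=\theta_j(b_h-v)$, so that $|\psi_j|_{k,h}\leq C$.
The contribution of $\psi_j$ to \eqref{eq:claim} is zero if its ball misses $Q$, or if $b_h$ is constant on that ball.
This leaves $O(h^{-1/2}\cdot h^{1-d})=O(h^{1/2-d})$ indices.

Fix one of them. Put $\lambda=1+b_h(x_j)\in[1/2,3/2]$, and let $\tau$ be the dilation about $x_j$ with determinant $\lambda$.
Cut off $(1+b_h)/\lambda-1$ in the ball of radius $2h$ about $x_j$, and compose with $\tau^{-1}$.
We obtain a $3h$-bump $\varphi$ centred at $x_j$ such that $1+b_h=(1+\varphi)_\tau$ on the ball of $\theta_j$.
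By \eqref{eq:stair}, $|\varphi|_{k,3h}\leq Ch^{1/2}$. By \eqref{eq:law},
$A(b_h)=U(\lambda)+\lambda^\gamma A(\varphi)\circ\tau$ on that ball. So \eqref{eq:key}, at scale $3h$, gives
$|\<A(b_h)\psi_j\>|\leq Ch^{d-1/4}$. Also $|\<U(1+b_h)\psi_j\>|\leq Ch^d$.
The sum over $j$ is $O(h^{1/4})$, which proves \eqref{eq:claim}.

Apply \eqref{eq:mono} to $b_h$ and $v$, and let $h\to0$. Since $U$ is continuous and $A(v)$ is integrable,
\[
 \<\{U(1+b)-A(v)\}(b-v)\>\geq0.
\]
Put $b=v+t\psi$ with $\psi\in C_c^\infty(Q^\circ)$, divide by $t$, and let $t\to0$ from both sides.
This gives $A(v)=U(1+v)$. Since $E(v)>0$ for $v\neq0$, the constant $a$ in Lemma~\ref{lem:U} is nonzero.

Finally, let $f$ be smooth and positive, and let $x\in\Rbb^d$. Choose $\tau$ with $\tau(0)=x$ and $\det\sigma=1/f(x)$.
Then $f_\tau(0)=1$, so near the origin $f_\tau=1+v$ for some $v$ as above, and $w(f_\tau)=U(f_\tau)$ there.
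By \eqref{eq:law} and \eqref{eq:L}, $w(f)=U(f)$ near $x$. Hence $u(f)=aL_\gamma(f)+\kappa$, as required.
\end{proof}

\section{The outer function}\label{app:outer}

\subsection{Proof of Theorem~\ref{thm:outer}}

Here $q\to p$ means that $p\neq q$ and $G'(q;p)=0$, where
\[
 G'(q;p)=\<L_\gamma(q)(p-q)\>,\qquad G(p)=\frac{\<pL_\gamma(p)\>}{1+\gamma}=\frac{L_\gamma(N(p))}{1+\gamma}.
\]
The functional $G$ is strictly convex and increases with $N$.
On the convex hull $\Delta$ of finitely many $r_j\in\P$, we have $|L_\gamma(x)|\leq\sum_j|L_\gamma(r_j)|$ for all $x\in\Delta$.
By dominated convergence, $G$ is continuously differentiable on $\Delta$, up to the boundary, and $G'(x;y)$ is
its derivative at $x$ in the direction $y-x$.

\begin{lemma}\label{lem:two}
Let $x,y\in\Delta$ be sufficiently close, depending only on $\Delta$, and let $G'(x;y)>0$.
Then $x\to r\to y$ for some $r\in\P$.
\end{lemma}

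\begin{proof}
By compactness, it suffices to treat $x,y$ near a fixed $x_0\in\Delta$.
Choose a three-dimensional space $\Theta\subset C_c^\infty$ on which $\theta\mapsto x_0\theta$ is injective.
Given $x$, pick $\theta\in\Theta$ with $\|\theta\|_\infty=1/2$ and $\<x\theta\>=\<x\theta L_\gamma(x)\>=0$.
The tilts $r_t=x(1+t\theta)$, $0\leq t\leq1$, satisfy $G'(x;r_t)=0$, and
\[
 G'(r_1;y)=\<L_\gamma(r_1)(y-x)\>-\<x^{1+\gamma}\,\theta L_\gamma(1+\theta)\>.
\]
As $x,y\to x_0$, the first integral tends to zero and the second stays bounded away from zero, uniformly in $\theta$.
Thus $G'(r_1;y)<0<G'(r_0;y)$, and $G'(r_t;y)=0$ for some $t\in(0,1)$.
This $r_t$ differs from $x$ since $G'(x;y)>0$, and from $y$ since $G'(x;r_t)=0$.
\end{proof}

\begin{lemma}\label{lem:chain}
If $N(q)<N(p)$, there is a finite chain $q\to\cdots\to p$ in $\P$.
\end{lemma}

\begin{proof}
Every mixture of $x$ and $y$ has $N\geq c_\gamma\min\{N(x),N(y)\}$, with $c_\gamma>0$.
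For $\gamma>0$, keep only the component of larger weight. For $\gamma<0$, use subadditivity of $z^{1+\gamma}$.
For $\gamma=0$, the entropy of the mixture exceeds the average entropy by at most $\log2$.
By Lemma~\ref{lem:conc}, we can therefore choose $q^+,p^+$ with $G'(q;q^+)\geq0$, $G'(p;p^+)\geq0$, and
$G>G(p)$ on $[q^+,p^+]$. By convexity, $G\geq G(p)$ on $[p^+,p]$.

We may assume that $G'(q;q^+)>0$. Otherwise, first step from $q$ to a nearby point of $(q,q^+)$ and use strict convexity.

Let $x(t)$, $0\leq t\leq3$, be the polygonal path through $q,q^+,p^+,p$. Choose a piecewise linear function $\ell$
with positive slopes, $\ell(0)=G(q)$ and $\ell(3)=G(p)$, whose slope on $[0,1]$ is at most $G'(q;q^+)$.
Then $\ell(t)\leq G(x(t))$ for all $t$. Let $o$ be an affine image of $q$ with $c=G(q)-G(o)>0$, and let $\Delta$ be the
convex hull of $o,q,q^+,p^+,p$. The function
\[
 F(t,\vartheta)=G\big(o+\vartheta(x(t)-o)\big)-\ell(t),\qquad0\leq\vartheta\leq1,
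\]
is convex in $\vartheta$, with $F(t,0)\leq-c$ and $F(t,1)\geq0$. So it has a unique zero $\vartheta(t)$, and
$|F(t,\vartheta)|\geq c|\vartheta-\vartheta(t)|$. Since $F$ is Lipschitz in $t$, so is $\vartheta(t)$.

Thus $y(t)=o+\vartheta(t)(x(t)-o)$ is a Lipschitz path in $\Delta$ from $q$ to $p$, with $G(y(t))=\ell(t)$.
Uniformly for $t<t'$ close together,
\[
 G'(y(t);y(t'))=\ell(t')-\ell(t)+o(t'-t)>0.
\]
Apply Lemma~\ref{lem:two} along a fine subdivision of $[0,3]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
Sufficiency was shown in Section~\ref{sec:holder}. Suppose that $D$ is affine invariant. For all $p,q$,
\[
 k_\tau(p):=H(p_\tau)-\rho(\tau)H(p)=S(p_\tau,q_\tau)-\rho(\tau)S(p,q).
\]
The right side depends on $p$ only through $M(p,q)$. Hence $q\to p$ implies $k_\tau(p)=k_\tau(q)$.
By Lemma~\ref{lem:chain}, any two densities are joined by chains to a third one with larger $N$. So $k_\tau$ is constant.
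Also, by Lemma~\ref{lem:chain} and \eqref{eq:step},
\begin{align}\label{eq:order}
 N(q)<N(p)\quad\Longrightarrow\quad H(q)>H(p).
\end{align}

Fix $r\in\P$ with $N(r)=1$. Let $r_\lambda$ be its image under $\omega\mapsto\lambda^{1/d}\omega$, so that $N(r_\lambda)=\lambda$,
and write $\rho(\lambda)$ for the factor of this map. The function $\rho$ is multiplicative.
Since $k_\tau$ is constant, $F(\lambda)=H(r_\lambda)-H(r)$ satisfies $F(\lambda z)=F(\lambda)+\rho(\lambda)F(z)$.
It is strictly decreasing by \eqref{eq:order}. Lemma~\ref{lem:fe} gives $F=-bL_s$ with $b>0$ and $s\in\Rbb$.
Comparing any $p$ with $r_\lambda$, for $\lambda$ just above and just below $N(p)$, we obtain
\[
 H(p)=a-bL_s(N(p)),\qquad a=H(r).
\]
Constancy of $k_\tau$ now gives $\rho(\tau)=|\tau|^s$ for every $\tau$.

For fixed $q$, $S(p,q)$ is a function of $z(p,q)$. So we can define $\phi_q$ by requiring that $S^*=(S-a)/b$ have the
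form \eqref{eq:holder}. The formula for $H$ gives $\phi_q(1)=0$ and \eqref{eq:holderD}.
Strict propriety gives the inequality in \eqref{eq:phi}, and invariance with $\rho(\tau)=|\tau|^s$ gives $\phi_{q_\tau}=\phi_q$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}\label{app:all}

We use the local solution of Pexider's equation \cite{RB}. If $F_0(x+z)=F_1(x)+F_2(z)$ on an open rectangle,
then there is a unique additive $\alpha:\Rbb\to\Rbb$ such that $F_1-\alpha$ and $F_2-\alpha$ are constant on the
respective sides.

\begin{proof}
Only necessity needs proof. By Theorem~\ref{thm:kernel}, we may assume that the kernel is $u(q)=L_\gamma(q)+\kappa$.

If $\gamma\neq0$, then $\gamma$ is admissible. Indeed, take a tilt $r$ of $q$ that equals $cq$, $c\neq1$, outside a compact set.
Integrability of $p\{u(r)-u(q)\}$ gives that of $pq^\gamma$. Since $q\leq1$ on a set of infinite measure,
$\<q^{1+\gamma}\><\infty$ forces $\gamma>-1$.
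If $\kappa$ is constant, then $\gamma$ is admissible also when $\gamma=0$, and Theorem~\ref{thm:outer} finishes the proof.

Suppose that $\kappa$ is not constant. For unimodular $\tau$, put $\delta_\tau=\kappa\circ\tau^{-1}-\kappa$.
The space $Y$ spanned by $1$ and all the $\delta_\tau$ is invariant under the unimodular group.
If $\dim Y\leq2$, this group acts on $Y+\Rbb\kappa$ by triangular matrices, because it preserves $\Rbb1$ and $Y$.
For $d\geq2$ the group equals its commutator subgroup, so the action would be trivial and $\kappa$ constant.
Hence $\dim Y\geq3$.

Let $q$ be such that $u(q)$ is not constant. Choose a unimodular $\tau$ and then $r\in\P$ so that
$1,u(q),\delta_\tau,u(r)$ are linearly independent. This is possible because the functions $u(r)$ span an
infinite-dimensional space. For the same reason, one $r$ can serve for two given choices of $(q,\tau)$.
Every $p\in\P$ can be perturbed in every mean-zero direction of $C_c^\infty$. Hence
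\[
 (x,y,z)=\big(\<pu(q)\>,\ \<pu(r)\>,\ \<p\delta_\tau\>\big),\qquad p\in\P,
\]
ranges over an open convex subset of $\Rbb^3$. As $\rho$ is a homomorphism, $\rho(\tau)=1$.
So $S(p_\tau,q_\tau)-S(p,q)=H(p_\tau)-H(p)$ does not depend on $q$, which means that
\[
 T(x+z,q_\tau)-T(x,q)=T(y+z,r_\tau)-T(y,r).
\]
On a small box, both sides are a function of $z$ alone. By Pexider's equation, $T(\cdot,q)$ and $T(\cdot,r)$ differ
locally by constants from one additive function $\alpha$. The ranges of $x$ and $y$ are intervals, so this holds
throughout them. Using one $r$ for two forecasts shows that $\alpha$ is independent of $q$. Therefore
\[
 S(p,q)=\alpha(\<pu(q)\>)+t(q)
\]
for some function $t$. Such a formula holds trivially when $u(q)$ is constant.

It follows that
\[
 0<D(p,q)+D(q,p)=-\alpha\big(\<(p-q)\{L_\gamma(p)-L_\gamma(q)\}\>\big)\qquad(p\neq q).
\]
As $p$ moves along a segment starting at $q$, the argument of $\alpha$ covers an interval $(0,\epsilon)$.
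So $\alpha$ is negative there, and $\alpha(x)=-bx$ with $b>0$.

Put $p_\vartheta=q+\vartheta(p-q)$. By propriety, $H(p_\vartheta)$ is concave on $[0,1]$, with supergradient
$-b\<u(p_\vartheta)(p-q)\>$ at every point, including the endpoints. Integrating,
\[
 D(p,q)=b\int_0^1\<\{L_\gamma(p_\vartheta)-L_\gamma(q)\}(p-q)\>\,d\vartheta.
\]
The integrand is nonnegative, so we may integrate in $\vartheta$ first.
For $\gamma=0$ the result is $b$ times the KL divergence.
For $\gamma\neq0$ it is $b/(1+\gamma)$ times \eqref{eq:holderD}, with $s=\gamma$ and $\phi_q=-(1+\gamma)L_\gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ac} J.~Acz\'el.
\newblock {\em Lectures on Functional Equations and Their Applications}. Academic Press, 1966.

\bibitem{BHHJ} A.~Basu, I.~R. Harris, N.~L. Hjort, and M.~C. Jones.
\newblock Robust and efficient estimation by minimising a density power divergence.
\newblock {\em Biometrika}, 85:549--559, 1998.

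\bibitem{Be} J.~M. Bernardo.
\newblock Expected information as expected utility.
\newblock {\em Annals of Statistics}, 7:686--690, 1979.

\bibitem{Cai} D.~Cai, C.~Modi, L.~Pillaud-Vivien, C.~C. Margossian, R.~M. Gower, D.~M. Blei, and L.~K. Saul.
\newblock Batch and match: black-box variational inference with a score-based divergence.
\newblock arXiv:2402.14758, 2024.

\bibitem{CL} F.~Cohen and E.~L. Lusk.
\newblock Configuration-like spaces and the Borsuk--Ulam theorem.
\newblock {\em Proc. Amer. Math. Soc.}, 56:313--317, 1976.

\bibitem{EG} W.~Ehm and T.~Gneiting.
\newblock Local proper scoring rules of order two.
\newblock {\em Annals of Statistics}, 40:609--637, 2012.

\bibitem{FL} P.~G.~M. Forbes and S.~Lauritzen.
\newblock Linear estimating equations for exponential families with application to Gaussian linear concentration models.
\newblock arXiv:1311.0662, 2013.

\bibitem{FE} H.~Fujisawa and S.~Eguchi.
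\newblock Robust parameter estimation with a small bias against heavy contamination.
\newblock {\em J. Multivariate Anal.}, 99:2053--2081, 2008.

\bibitem{GR} T.~Gneiting and A.~E. Raftery.
\newblock Strictly proper scoring rules, prediction, and estimation.
\newblock {\em J. Amer. Statist. Assoc.}, 102:359--378, 2007.

\bibitem{Hino} H.~Hino.
\newblock Projective maximum entropy: universality and acceptance-region calibration.
\newblock arXiv:2607.16547, 2026.

\bibitem{Hou} H.~S. Houthakker.
\newblock Revealed preference and the utility function.
\newblock {\em Economica}, 17:159--174, 1950.

\bibitem{Hy} A.~Hyv\"arinen.
\newblock Estimation of non-normalized statistical models by score matching.
\newblock {\em J. Mach. Learn. Res.}, 6:695--709, 2005.

\bibitem{K} T.~Kanamori.
\newblock Scale-invariant divergences for density functions.
\newblock {\em Entropy}, 16:2611--2628, 2014.

\bibitem{KF} T.~Kanamori and H.~Fujisawa.
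\newblock Affine invariant divergences associated with composite scores and its applications.
\newblock arXiv:1305.2473, 2013. Published, with a revised title, in {\em Bernoulli}, 20:2278--2304, 2014.
Our numbering refers to the arXiv version.

\bibitem{Ko} M.~Kobayashi.
\newblock Relationship between H\"older divergence and functional density power divergence: intersection and generalization.
\newblock arXiv:2504.17008, 2025.

\bibitem{Ma} D.~Ma.
\newblock Real-valued valuations on Sobolev spaces.
\newblock arXiv:1505.02004, 2015.

\bibitem{Mi} G.~J. Minty.
\newblock Monotone (nonlinear) operators in Hilbert space.
\newblock {\em Duke Math. J.}, 29:341--346, 1962.

\bibitem{PDL} M.~Parry, A.~P. Dawid, and S.~Lauritzen.
\newblock Proper local scoring rules.
\newblock {\em Annals of Statistics}, 40:561--592, 2012.

\bibitem{RB} F.~Rad\'o and J.~A. Baker.
\newblock Pexider's equation and aggregation of allocations.
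\newblock {\em Aequationes Math.}, 32:227--239, 1987.

\bibitem{Ray} S.~Ray, S.~Pal, S.~K. Kar, and A.~Basu.
\newblock Characterizing the functional density power divergence class.
\newblock arXiv:2105.06094, 2021.

\bibitem{Ro} R.~T. Rockafellar.
\newblock Local boundedness of nonlinear, monotone operators.
\newblock {\em Michigan Math. J.}, 16:397--407, 1969.

\end{thebibliography}

\end{document}
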